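\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr R}
\newcommand{\sHom}{\mathscr Hom}
\newcommand{\tX}{\widetilde X}
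\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}

\title[The Range of Holomorphic Extension]{The Range of Holomorphic Extension for Du Bois and Log Canonical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a normal complex variety with Du Bois singularities, reflexive $p$-forms extend to a resolution when $p$ is smaller than the codimension of the singular locus (Tighe), or of the non-rational locus (Park). We show that this range grows when the singularities vary. The first degree in which extension fails is bounded below by a codimension plus a Hodge-theoretic variation, and above by a codimension plus a number of moduli. Every value between the two bounds occurs. For log canonical singularities the upper bound is exact: extension fails in degree $p$ if and only if some germ is the product of a smooth germ and a $p$-dimensional non-canonical germ with Cartier canonical class. For all normal Du Bois varieties and in all degrees, we prove that a reflexive form extends if and only if it is locally square integrable.
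\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Extension Threshold}
Let $X$ be a normal complex algebraic variety of dimension $n$. Write $j:U\hookrightarrow X$ for its regular locus and $\Sigma$ for its singular locus, and let $\pi:\tX\to X$ be a log resolution which is an isomorphism over $U$, with $E=\pi^{-1}(\Sigma)$. There are inclusions
\begin{equation}\label{eq inclusions}
\pi_*\Omega^p_{\tX}\subset \pi_*\Omega^p_{\tX}(\log E)\subset \Omega_X^{[p]}:=j_*\Omega^p_U,
\end{equation}
none of whose terms depends on $\pi$. \emph{Holomorphic extension} in degree $p$ means that the outer terms agree, and \emph{logarithmic extension} that the last two do.

Holomorphic extension holds for $p\le\codim\Sigma-2$ by van Straten--Steenbrink \cite{vSS} and Flenner \cite{Flenner}. It holds for all $p$ on klt varieties \cite{GKKP}, and more generally when $X$ is weakly rational, that is, when $\pi_*\omega_{\tX}$ equals $\omega_X:=\Omega_X^{[n]}$ \cite{KS}. Kebekus--Schnell also show that it passes from each degree $p\le n$ to all lower degrees \cite[Theorem 1.4]{KS}. The whole range is therefore recorded by one number,
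\[
\varepsilon(X):=\min\{p: \pi_*\Omega^p_{\tX}\neq\Omega_X^{[p]}\},
\]
which we call the \emph{extension threshold}. Throughout, $\min\emptyset=\infty$.

\subsection{The Threshold of a Du Bois Variety}
Normal Du Bois varieties satisfy logarithmic extension in every degree; see \cite{KSS}, \cite{GKpot}, \cite[Theorem 1.1]{Tighe} and \cite[Theorem 1.1]{Park}. For holomorphic extension, the case of $1$-forms goes back to Graf--Kov\'acs \cite{GKopt}, \cite{GKpot}, and the best general result known to us is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Tighe}, \cite[Theorem 1.1, Remark 1.4]{Park}}]\label{thm known}
Let $X$ be a normal variety with Du Bois singularities. Then $\varepsilon(X)\ge\codim\Sigma$ \textup{(Tighe)}. More generally, $\varepsilon(X)$ is at least the codimension of the locus where $X$ is not weakly rational \textup{(Park)}.
\end{theorem}

The product of an affine space with a cone over a Calabi--Yau manifold shows that no better bound can be given in terms of codimension alone. In that example, however, the singularity does not vary. A different behavior is suggested by a theorem of Freitag--Pommerening \cite{FP}: on a Siegel modular variety of genus $g\ge2$, global forms of every degree below the top extend to a smooth compactification, although the Satake boundary only has codimension $g$. This leads to two questions.
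\begin{enumerate}
\item How does variation of the singularities raise $\varepsilon(X)$?
\item Are products the only obstruction to holomorphic extension?
\end{enumerate}

We call a subvariety $Z\subset X$ a \emph{pole center} if its generic point is an associated point of $\pi_*\omega_{\tX}(E)/\pi_*\omega_{\tX}$. There are finitely many pole centers, and they lie in the locus where $X$ is not weakly rational. To a pole center $Z$ of codimension $c$ we attach two integers.

The first is Hodge-theoretic. The intersection cohomology $IH^c$ of the link of $Z$ forms a variation of mixed Hodge structure $(\mathcal V_Z,F)$ on a dense open subset of $Z$, with $F^{c+1}=0$ and $F^c\ne0$ (see \S\ref{subsec variation}). Its Higgs field induces maps
\begin{equation}\label{eq higgs}
\theta_Z^a:\Omega_Z^a\otimes F^c\mathcal V_Z\longrightarrow\Omega_Z^{a+1}\otimes\gr_F^{c-1}\mathcal V_Z,
\end{equation}
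and we put
\[
\var(Z):=\min\{a\ge 0:\theta^a_Z\text{ is not generically injective}\}.
\]
When $F^c\mathcal V_Z$ is a line bundle, $\var(Z)$ is the generic rank of the period map of this line.

The second is analytic. For $x\in X$, let $s(x)$ be the largest $k$ such that the analytic germ $(X,x)$ has $(\CC^k,0)$ as a direct factor, and put
\[
\md(Z):=\dim Z-\max_{z\in Z}s(z).
\]
By \cite{Ephraim}, this counts the moduli of the germs $(X,z)$ for $z\in Z$. Our main result is the following.

\begin{theorem}\label{thm main}
Let $X$ be a normal complex algebraic variety with Du Bois singularities. Then $0\le\var(Z)\le\md(Z)$ for every pole center $Z$, and
\[
\min_Z\big(\codim Z+\var(Z)\big)\ \le\ \varepsilon(X)\ \le\ \min_Z\big(\codim Z+\md(Z)\big),
\]
where $Z$ runs over the pole centers. In particular, holomorphic extension holds in degree $p$ whenever $p<\codim Z+\var(Z)$ for every $Z$.
\end{theorem}

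Dropping the term $\var(Z)$ gives Theorem \ref{thm known}. The gain can be large. There is a Du Bois hypersurface of dimension $105$ for which Theorem \ref{thm known} gives extension for $p\le3$, while Theorem \ref{thm main} gives the true range $p\le104$ (Example \ref{ex CY}).

\subsection{The Exact Range for Log Canonical Singularities}
For log canonical singularities the second question has a positive answer, and this determines the threshold.

\begin{theorem}\label{thm lc}
Let $(X,\Delta)$ be a log canonical pair of dimension $n$, with $\Delta$ an effective $\QQ$-divisor. Then
\[
\varepsilon(X)=\min_Z\big(\codim Z+\md(Z)\big).
\]
Equivalently, holomorphic extension fails in degree $p\le n$ if and only if there are a point $x\in X$ and an isomorphism of analytic germs
\[
(X,x)\cong(Y,y)\times(\CC^{n-p},0),
\]
where $(Y,y)$ is a normal germ of dimension $p$ which has Cartier canonical class and is not canonical.
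\end{theorem}

A normal Du Bois variety with $K_X$ Cartier is log canonical, by logarithmic extension in degree $n$. So Theorem \ref{thm lc} covers, for instance, all normal Du Bois local complete intersections.

One might hope that one of the two bounds in Theorem \ref{thm main} is an equality for all Du Bois singularities. Neither is. In fact, the inequalities are the only constraints on $\varepsilon(X)-\codim Z$ in terms of $\var(Z)$ and $\md(Z)$.

\begin{theorem}\label{thm optimal}
For all integers $0\le a\le b\le m$, there is a normal Du Bois variety $X$ whose singular locus $Z$ is smooth of dimension $m$ and is the only pole center, and for which
\[
\var(Z)=a,\qquad \varepsilon(X)=\codim Z+b,\qquad \md(Z)=m.
\]
\end{theorem}

When $b<m$, extension fails below the top degree on this variety although no singular germ has a smooth factor.

\subsection{An Exact Criterion and Hodge Modules}
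A necessary and sufficient condition is nevertheless available for every normal Du Bois variety. We write $\Omega^k_X$ for the sheaf of K\"ahler $k$-forms.

\begin{theorem}\label{thm L2}
Let $X$ be a normal variety of dimension $n$ with Du Bois singularities, and let $\alpha$ be a local section of $\Omega_X^{[p]}$. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is a section of $\pi_*\Omega^p_{\tX}$;
\item $\alpha\wedge\beta$ is a section of $\pi_*\omega_{\tX}$ for every local section $\beta$ of $\Omega_X^{n-p}$;
\item $\alpha$ is square integrable locally on $X$, for the metric induced by a local embedding in affine space.
\end{enumerate}
Thus $\pi_*\Omega^p_{\tX}=\sHom(\Omega_X^{n-p},\pi_*\omega_{\tX})$, and holomorphic extension holds in degree $p$ if and only if every local homomorphism $\Omega_X^{n-p}\to\omega_X$ has image in $\pi_*\omega_{\tX}$.
\end{theorem}

The criterion \cite[Theorem 1.1]{KS}, valid for arbitrary singularities, imposes condition (ii) on both $\alpha$ and $d\alpha$. Removing the condition on $d\alpha$ is what allows us to produce the $n-p$ vector fields needed for Theorem \ref{thm lc}. It cannot be removed for all normal singularities (Example \ref{ex E12}).

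Like \cite{Tighe} and \cite{Park}, we rely on the description of the sheaves in \eqref{eq inclusions} by Hodge modules, due to Kebekus--Schnell. Those papers deduce extension in degree $p$ from a support condition on the complexes $I\underline\Omega^q_X:=\gr^F_{-q}\DR(\IC_X)[q-n]$, namely
\begin{equation}\label{eq support}
\codim\Supp\sH^i\big(I\underline\Omega_X^{n-p}\big)\ge i+2\qquad\text{for all }i\ge1;
\end{equation}
compare \cite[Theorem 1.6]{Tighe}. We determine exactly when it holds.

\begin{theorem}\label{thm support}
Let $X$ be a normal variety with Du Bois singularities and let $0\le p\le n$. Then \eqref{eq support} holds if and only if $p<\codim Z+\var(Z)$ for every pole center $Z$.
\end{theorem}

By Theorem \ref{thm optimal} with $a<b$, the support condition is strictly stronger than holomorphic extension.

\subsection{A First Example}
Consider the family of cones over plane cubics
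\[
X=\{x^3+y^3+z^3+txyz=0,\ t^3\ne-27\}\subset\CC^4.
\]
It is non-rational along the $t$-axis $Z$, so Theorem \ref{thm known} does not apply to $2$-forms. Let $\sigma$ generate $\omega_X$; then $\pi_*\omega_{\tX}=\mathscr I_Z\,\sigma$. Every reflexive $2$-form is the contraction of $\sigma$ with a vector field $\xi$, and by Theorem \ref{thm L2} it extends exactly when $\xi$ vanishes along $Z$. A vector field that did not vanish along $Z$ would have a flow identifying nearby cones, which is impossible because the $j$-invariant is not constant. Hence all $2$-forms extend.

\subsection{Logarithmic Forms on Arbitrary Normal Varieties}
The lower bound uses the Du Bois hypothesis only through logarithmic extension. Without that hypothesis we obtain the following strengthening of \cite[Theorem 1.7]{Tighe} and \cite[Theorem 1.1(1)]{Park}.

\begin{theorem}\label{thm log}
Let $X$ be a normal variety, and suppose that $p<\codim Z+\var(Z)$ for every pole center $Z$. Then $\pi_*\Omega^p_{\tX}=\pi_*\Omega^p_{\tX}(\log E)$. If moreover $X$ is Du Bois outside a closed subset of codimension at least $p+2$, then holomorphic extension holds in degree $p$.
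\end{theorem}

\section{Du Bois Singularities and Vector Fields}

\subsection{Notation}
Varieties are irreducible and defined over $\CC$. We keep the notation $X,n,U,\Sigma,\pi,E$ of the introduction, take $\pi$ projective, and let $0\le p\le n$. Our results are local on $X$, so we assume $X$ affine whenever convenient. We set
\[
\sR^p:=\pi_*\Omega^p_{\tX}(\log E)/\pi_*\Omega^p_{\tX}.
\]
If $Z\subset X$ is a subvariety with generic point $\eta$, then $\Gamma_Z$ denotes the subsheaf of sections supported in $Z$, and $H^i_\eta$ denotes local cohomology over $\sO_{X,\eta}$ with support in the maximal ideal $\mathfrak m_\eta$. The empty set has infinite codimension.

\subsection{Du Bois Singularities}
Recall that $X$ is Du Bois if $\sO_X\to\underline\Omega_X^0$ is a quasi-isomorphism, where $\underline\Omega^0_X$ is the degree zero graded piece of the filtered de Rham complex of \cite{DB}. We use three facts.

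\begin{theorem}\label{thm facts}
Let $X$ be a normal variety.
\begin{enumerate}
\item\label{fact lc} \cite[Theorem 1.4]{KK} If $(X,\Delta)$ is log canonical for an effective $\QQ$-divisor $\Delta$, then $X$ is Du Bois.
\item\label{fact log} \cite[Theorem 1.1(2)]{Park} If $X$ is Du Bois outside a closed subset of codimension at least $p+2$, then logarithmic extension holds in degree $p$. In particular, it holds in all degrees if $X$ is Du Bois.
\item\label{fact triangle} \cite[Proposition 4.11]{DB} There is an exact triangle $\mathbf R\pi_*\sO_{\tX}(-E)\to\underline\Omega^0_X\to\underline\Omega^0_\Sigma\xrightarrow{+1}$, compatible with $\mathscr I_\Sigma\to\sO_X\to\sO_\Sigma$. Hence $X$ is Du Bois if $\Sigma$ is smooth and $R^i\pi_*\sO_{\tX}(-E)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\subsection{Smooth Factors}
A vector field on $X$ is a derivation of $\sO_X$; by normality this is the same as a vector field on $U$. The next lemma is classical, see \cite{Rossi} and \cite{Ephraim}.

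\begin{lemma}\label{lem product}
For $x\in X$, we have $s(x)\ge k$ if and only if there are derivations $\xi_1,\dots,\xi_k$ of $\sO_{X,x}$ and functions $f_1,\dots,f_k\in\sO_{X,x}$ with $\xi_i(f_l)=\delta_{il}$.
\end{lemma}

\begin{proof}
Such data exist exactly when the values of vector fields span a subspace of dimension at least $k$ in the Zariski tangent space at $x$. This subspace does not change under analytification, because algebraic vector fields generate the analytic ones. A factor $(\CC^k,0)$ therefore provides the data.

Conversely, we may assume $f_l(x)=0$. Let $Y=\{f_1=\dots=f_k=0\}$ and let $\Phi_i^t$ be the local flow of $\xi_i$. The map $(y,t)\mapsto\Phi_1^{t_1}\cdots\Phi_k^{t_k}(y)$ is an isomorphism $(Y,x)\times(\CC^k,0)\to(X,x)$. Its inverse sends $x'$ to $(\Phi_k^{-t_k}\cdots\Phi_1^{-t_1}(x'),t)$, where $t_l=f_l(x')$.
\end{proof}

\section{Hodge Modules and Residues of Logarithmic Forms}

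\subsection{The Graded de Rham Complex}
Fix a closed embedding of $X$ in a smooth variety $W$. A mixed Hodge module $M$ on $X$ has an underlying filtered \emph{right} $\mathscr D_W$-module $(\mathcal M,F)$. We use the six functors and the following standard properties from \cite{Saito88}, \cite{Saito90}.
\begin{enumerate}[label=\normalfont(H\arabic*)]
\item\label{H strict} Morphisms of mixed Hodge modules are strict for $F$. Thus $F_l$ and $\gr^F_l$ are exact functors. Each $\gr_l^F\mathcal M$ is a coherent $\sO_X$-module.
\item\label{H generic} Suppose $M$ is supported in a subvariety $Z$ of dimension $d$. Near the generic point of $Z$, it is the direct image of a variation of mixed Hodge structure $(\mathcal V,F)$ on $Z$, whose right $\mathscr D_Z$-module has filtration $F_l=\omega_Z\otimes F^{-l-d}\mathcal V$. There $\gr^F_{-p}\DR(M)$ is quasi-isomorphic to the Higgs complex, which has $\Omega_Z^a\otimes\gr_F^{p-a}\mathcal V$ in degree $a-d$.
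\item\label{H dual} The polarization of the intersection Hodge module $\IC_X$ gives an isomorphism
$\mathbf R\sHom(I\underline\Omega_X^p,\omega_X^\bullet)\cong I\underline\Omega_X^{n-p}[n]$, where $\omega_X^\bullet$ is the dualizing complex; see also \cite[Proposition 4.4]{KS}.
\end{enumerate}

Suppose that $F_{-n-1}\mathcal M=0$. Then $L^p(M):=\gr^F_{-p}\DR(M)[p-n]$ is the complex
\begin{equation}\label{eq L}
\sHom(\Omega_W^{n-p},F_{-n}\mathcal M)\longrightarrow\sHom(\Omega_W^{n-p-1},\gr^F_{-n+1}\mathcal M)\longrightarrow\cdots
\end{equation}
starting in degree $0$. We write $K^p(M):=\sH^0L^p(M)$ for the kernel of the first arrow. By \ref{H strict}, the functor $K^p$ is left exact on such modules.

\subsection{The Residue Map}
Let $N:=\sH^0j_*\QQ^H_U[n]$ be the logarithmic Hodge module. Its $\mathscr D_W$-module $\mathcal N$ has no nonzero sections supported in $\Sigma$. It contains $\IC_X$, and we define $Q$ by
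\begin{equation}\label{eq Q}
0\to\IC_X\to N\to Q\to0.
\end{equation}
The module $Q$ is supported in $\Sigma$. Our main input is the following result of Kebekus--Schnell.

\begin{proposition}[{\cite[Propositions 8.1 and 9.5, \S10]{KS}; see also \cite[\S6.1]{Park}}]\label{prop KS}
We have $F_{-n-1}\mathcal N=0$, and there are isomorphisms
\[
\pi_*\Omega^p_{\tX}\cong K^p(\IC_X),\qquad \pi_*\Omega^p_{\tX}(\log E)\cong K^p(N).
\]
Over $U$, both are the standard identification $\Omega^p_U=\sHom(\Omega_U^{n-p},\omega_U)\subset\sHom(\Omega_W^{n-p},\omega_U)$ given, up to sign, by the wedge product.
\end{proposition}

The last sentence holds because the isomorphisms come from direct image under $\pi$, which is the identity over $U$. Taking $p=n$, we find that $F_{-n}$ of \eqref{eq Q} is the sequence
\[
0\to\pi_*\omega_{\tX}\to\pi_*\omega_{\tX}(E)\to\sR^n\to0.
\]

\begin{proposition}\label{prop residue}
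For any normal variety $X$, the rule $\alpha\mapsto\big(\beta\mapsto[\alpha\wedge\beta]\big)$ defines an injection
\[
\mathrm{res}:\sR^p\hookrightarrow K^p(Q)\subset\sHom(\Omega_W^{n-p},\sR^n).
\]
\end{proposition}

\begin{proof}
Left exactness gives an exact sequence $0\to K^p(\IC_X)\to K^p(N)\to K^p(Q)$. The isomorphisms of Proposition \ref{prop KS} send $\alpha$ to $\pm\alpha\wedge(-)$ over $U$. They do so on all of $X$, since $\sHom(\Omega_W^{n-p},\pi_*\omega_{\tX}(E))$ is torsion-free over $\sO_X$. The first map of the sequence is therefore the inclusion in \eqref{eq inclusions}, and the second is the stated rule, up to sign.
\end{proof}

\subsection{Proof of Theorem \ref{thm L2}}
The implication (i)$\Rightarrow$(ii) holds because K\"ahler forms pull back to $\tX$. Assume (ii). By Theorem \ref{thm facts}\ref{fact log}, $\alpha$ has a class in $\sR^p$. Its residue is zero by (ii), so the class is zero by Proposition \ref{prop residue}. This gives (i).

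Let $z_1,z_2,\dots$ be the coordinates of an embedding in affine space. Up to a nonzero constant, the measure $|\alpha|^2\,dV$ on $U$ is
\[
\sum_{|I|=n-p}(\alpha\wedge dz_I)\wedge\overline{(\alpha\wedge dz_I)}.
\]
An $n$-form extends to $\tX$ if and only if it is square integrable locally on $X$. Since the $dz_I$ generate $\Omega_X^{n-p}$, this proves (ii)$\Leftrightarrow$(iii). The final assertions follow from $\Omega_X^{[p]}=\sHom(\Omega_X^{n-p},j_*\omega_U)$. \qed

\begin{example}\label{ex E12}
The surface $x^2+y^3+z^7=0$ is not Du Bois. It has geometric genus one, so $\pi_*\omega_{\tX}=\mathfrak m\,\sigma$, where $\sigma$ is the homogeneous generator of $\omega_X$. Let $\xi$ be the Euler field with weights $(21,14,6)$ and let $\alpha=\iota_\xi\sigma$. Then $\alpha\wedge df=\pm\xi(f)\sigma$ extends for every $f$. But $d\alpha=-\sigma$ does not extend, and hence neither does $\alpha$.
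\end{example}

\subsection{The Variation along a Pole Center}\label{subsec variation}
Let $i:Z\hookrightarrow X$ be a subvariety contained in $\Sigma$, with generic point $\eta$, dimension $d$ and codimension $c=n-d$.

\begin{definition}
We denote by $\mathcal V_Z$ the variation of mixed Hodge structure, defined on a dense open subset of $Z$, which corresponds to $\sH^1i^!\IC_X$ under \ref{H generic}.
\end{definition}

Restriction to a transversal slice identifies the fiber of $\mathcal V_Z$ with $IH^c$ of the link of $Z$, but we will only use the definition. The following computation is the key step for the lower bound.

\begin{proposition}\label{prop higgs}
We have $F^{c+1}\mathcal V_Z=0$, so that the maps \eqref{eq higgs} are defined, and
\[
H^0_\eta\big(K^p(Q)\big)\cong
\begin{cases}
0&\text{if }p<c,\\
(\ker\theta_Z^{p-c})_\eta&\text{if }c\le p\le n.
\end{cases}
\]
In particular, $Z$ is a pole center if and only if $F^c\mathcal V_Z\neq0$.
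\end{proposition}

\begin{proof}
Consider the triangle $N\to j_*\QQ_U^H[n]\to\tau_{\ge1}j_*\QQ^H_U[n]\xrightarrow{+1}$. Since $i^!j_*=0$ and $i^!$ is left exact, we get $\sH^0i^!N=\sH^1i^!N=0$. Then \eqref{eq Q} gives $\sH^0i^!Q\cong\sH^1i^!\IC_X$. So $\mathcal V_Z$ is the variation attached to the subobject $Q_Z:=i_*\sH^0i^!Q$ of $Q$, whose underlying $\mathscr D_W$-module is $\mathcal Q_Z=\Gamma_Z\mathcal Q$.

By \ref{H strict}, we have $F_{-n-1}\mathcal Q_Z=0$, and hence $F^{c+1}\mathcal V_Z=0$. Strictness also gives
\[
F_{-n}\mathcal Q_Z=\Gamma_ZF_{-n}\mathcal Q,\qquad \gr^F_{-n+1}\mathcal Q_Z\hookrightarrow\gr^F_{-n+1}\mathcal Q.
\]
In view of \eqref{eq L}, this shows that $\Gamma_ZK^p(Q)=K^p(Q_Z)$. By \ref{H generic}, near $\eta$ the complex $L^p(Q_Z)$ is quasi-isomorphic to the Higgs complex with $\Omega_Z^{p-c+l}\otimes\gr_F^{c-l}\mathcal V_Z$ in degree $l$. The terms with $l<0$ vanish, so its $\sH^0$ is as stated.

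For $p=n$ we obtain $H^0_\eta(\sR^n)\cong(\omega_Z\otimes F^c\mathcal V_Z)_\eta$, which proves the last claim.
\end{proof}

If $Z$ is a pole center, then $\theta^d_Z$ is the zero map on a nonzero bundle, so $0\le\var(Z)\le d$.

\begin{corollary}\label{cor vanishing}
We have $H^0_\eta(K^p(Q))\neq0$ if and only if $Z$ is a pole center and $p\ge\codim Z+\var(Z)$. Consequently, $K^p(Q)=0$ if and only if $p<\codim Z+\var(Z)$ for every pole center $Z$.
\end{corollary}

\begin{proof}
Let $\phi$ be a nonzero element of $(\ker\theta_Z^a)_\eta$ with $a<d$. There is a $1$-form $\gamma$ with $\gamma\wedge\phi\ne0$, and $\gamma\wedge\phi$ lies in $\ker\theta_Z^{a+1}$. So the kernel is generically nonzero exactly for $\var(Z)\le a\le d$, and the first claim follows from Proposition \ref{prop higgs}. For the second, note that $K^p(Q)$ is coherent and supported in $\Sigma$, and that it vanishes if and only if it has no associated point.
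\end{proof}

\begin{example}\label{ex rank one}
Suppose $F^c\mathcal V_Z$ has rank one, with generator $v$ at $\eta$. Write $\theta_Z^0(v)=\sum_{l=1}^\rho\gamma_l\otimes v_l$ with the $\gamma_l$ linearly independent and the $v_l$ linearly independent. Thus $\rho$ is the rank of the period map of $F^c\mathcal V_Z$. An element $\phi\otimes v$ is killed by the Higgs field if and only if $\phi\wedge\gamma_l=0$ for all $l$, that is, if and only if $\gamma_1\wedge\dots\wedge\gamma_\rho$ divides $\phi$. Hence $\var(Z)=\rho$.
\end{example}

\section{The Range of Extension for Du Bois Singularities}

\subsection{Proof of Theorem \ref{thm log}}
By Corollary \ref{cor vanishing}, the hypothesis gives $K^p(Q)=0$. Hence $\sR^p=0$ by Proposition \ref{prop residue}. The second assertion follows from Theorem \ref{thm facts}\ref{fact log}. \qed

\subsection{Proof of Theorem \ref{thm main}}
The lower bound is contained in Theorem \ref{thm log}. For the remaining inequalities, let $Z$ be a pole center with generic point $\eta$ and put $k=\max_{z\in Z}s(z)$, so that
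\[
n-k=\codim Z+\md(Z).
\]
Lemma \ref{lem product} provides vector fields $\xi_1,\dots,\xi_k$ and functions $f_1,\dots,f_k$ near $\eta$ with $\xi_i(f_l)=\delta_{il}$. Since $\eta$ is an associated point of $\sR^n=\omega_X/\pi_*\omega_{\tX}$, there is $\sigma\in\omega_{X,\eta}$ whose class $[\sigma]\in\sR^n_\eta$ is nonzero and killed by $\mathfrak m_\eta$.

The reflexive $(n-k)$-form $\alpha=\iota_{\xi_1}\cdots\iota_{\xi_k}\sigma$ has a class in $\sR^{n-k}_\eta$ by logarithmic extension, and
\[
\mathrm{res}(\alpha)(\beta)=\pm\beta(\xi_1,\dots,\xi_k)\,[\sigma].
\]
Taking $\beta=df_1\wedge\dots\wedge df_k$ shows that $\mathrm{res}(\alpha)\neq0$. Thus $\alpha$ does not extend, and $\varepsilon(X)\le n-k$. The formula also shows that $\mathrm{res}(\alpha)$ is killed by $\mathfrak m_\eta$, so $H^0_\eta(K^{n-k}(Q))\neq0$. Corollary \ref{cor vanishing} now gives $n-k\ge\codim Z+\var(Z)$, that is, $\var(Z)\le\md(Z)$. \qed

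\subsection{Proof of Theorem \ref{thm support}}
We first compute the relevant local cohomology. The vanishing for $N$ in the next proof is a local cohomology version of \cite[Proposition 9.10]{KS}.

\begin{lemma}\label{lem depth}
Let $X$ be normal and Du Bois, and let $\eta$ be the generic point of a subvariety of $\Sigma$. Then $H^l_\eta(I\underline\Omega_X^p)=0$ for $l\le0$, and $H^1_\eta(I\underline\Omega_X^p)\cong H^0_\eta(K^p(Q))$.
\end{lemma}

\begin{proof}
The sheaf $F_{-n}\mathcal N=\omega_X$ is reflexive and $\eta$ has codimension at least two, so $H^l_\eta(F_{-n}\mathcal N)=0$ for $l\le1$. Also $H^0_\eta(F_{-n+1}\mathcal N)=0$, because $\mathcal N$ has no sections supported in $\Sigma$. It follows that $H^0_\eta(\gr^F_{-n+1}\mathcal N)=0$. By \eqref{eq L}, these vanishings give $H^l_\eta(L^p(N))=0$ for $l\le1$. Now take the long exact sequence of
\[
0\to I\underline\Omega^p_X\to L^p(N)\to L^p(Q)\to0,
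\]
a short exact sequence of complexes concentrated in non-negative degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm support}]
The sheaves in \eqref{eq support} are supported in $\Sigma$, all of whose points have codimension at least two. So \eqref{eq support} says that $\sH^i(I\underline\Omega_X^{n-p})_\eta=0$ whenever $\eta\in\Sigma$ has codimension $c$ and $i\ge c-1$. By \ref{H dual} and local duality, $H_\eta^{c-i}(I\underline\Omega^p_X)$ is the Matlis dual of this stalk. Hence \eqref{eq support} is equivalent to the vanishing of $H^l_\eta(I\underline\Omega^p_X)$ for all $l\le1$ and all $\eta\in\Sigma$. Lemma \ref{lem depth} and Corollary \ref{cor vanishing} finish the proof.
\end{proof}

\section{The Range of Extension for Log Canonical Singularities}

\subsection{Top Forms with Poles}
Let $(X,\Delta)$ be log canonical with $\Delta$ effective. Then $X$ is Du Bois by Theorem \ref{thm facts}\ref{fact lc}. Let $S\subset X$ be the locally closed set of points at which $K_X$ is Cartier and $X$ is not canonical. At a point of $S$ a generator of $\omega_X$ does not lie in $\pi_*\omega_{\tX}$, so $S\subset\Supp\sR^n$.

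\begin{lemma}\label{lem generator}
Let $\sigma$ be a section of $\omega_X$ over an open set $V$ which is not a section of $\pi_*\omega_{\tX}$. Then $\sigma$ generates $\omega_X$ at some point of $S\cap V$. Moreover, the pole centers of $X$ are the irreducible components of $\overline S$.
\end{lemma}

\begin{proof}
We may assume $V=X$. Let $P\subset\tX$ be a prime divisor along which $\sigma$ has a pole, and let $D\ge0$ be the divisor of $\sigma$ on $X$. Then $D+\Delta$ is effective and $\QQ$-Cartier, and the discrepancy of $P$ satisfies
\[
-1\le a(P;X,\Delta)=\operatorname{ord}_P(\sigma)-\operatorname{mult}_P\pi^*(D+\Delta)\le-1-\operatorname{mult}_P\pi^*(D+\Delta).
\]
So the multiplicity is zero, which means that $\pi(P)\not\subset\Supp(D+\Delta)$. At a point $x\in\pi(P)\setminus\Supp(D+\Delta)$, the form $\sigma$ generates $\omega_X$. Its pole along $P$ shows that $x\in S$.

Applying this on all open subsets, we see that the support of the class in $\sR^n$ of any local section $\sigma$ is the closure of the open subset of $S$ where $\sigma$ is a generator. Such a support is a union of components of $\overline S$, intersected with the domain of $\sigma$. Since $S\subset\Supp\sR^n$, the second claim follows.
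\end{proof}

\subsection{Proof of Theorem \ref{thm lc}}
Put $k=n-p$. We show that the following are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item holomorphic extension fails in degree $p$;
\item $s(x)\ge k$ for some $x\in S$;
\item $p\ge\codim Z+\md(Z)$ for some pole center $Z$.
\end{enumerate}
This proves the theorem. Indeed, being normal, having Cartier canonical class and being canonical are properties of the analytic germ that are unaffected by a smooth factor, so (b) is the product condition in the statement.

Assume (a). By Theorem \ref{thm L2}, on some open set there are a reflexive $p$-form $\alpha$ and functions $f_1,\dots,f_k$ such that
\[
\sigma:=\alpha\wedge df_1\wedge\dots\wedge df_k
\]
is not a section of $\pi_*\omega_{\tX}$. By Lemma \ref{lem generator}, $\sigma$ generates $\omega_X$ at a point $x\in S$. We can therefore define derivations $\xi_1,\dots,\xi_k$ of $\sO_{X,x}$ by
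\[
\xi_i(g)\,\sigma=\alpha\wedge df_1\wedge\dots\wedge df_{i-1}\wedge dg\wedge df_{i+1}\wedge\dots\wedge df_k.
\]
They satisfy $\xi_i(f_l)=\delta_{il}$, so (b) holds by Lemma \ref{lem product}.

If (b) holds, then $x$ lies on a pole center $Z$, and $\codim Z+\md(Z)\le n-s(x)\le p$. This is (c). Finally, (c) gives $\varepsilon(X)\le p$ by Theorem \ref{thm main}, and (a) follows from \cite[Theorem 1.4]{KS}. \qed

\medskip
Applying the theorem to all open subsets of $X$ locates the poles in each degree.

\begin{corollary}
For $(X,\Delta)$ as above, the support of $\Omega_X^{[p]}/\pi_*\Omega_{\tX}^p$ is the union of those irreducible components $Z$ of $\overline S$ with $\codim Z+\md(Z)\le p$.
\end{corollary}

\section{Optimality of the Bounds}

\subsection{Smooth Exceptional Divisors}
All of our examples are of the following kind.

\begin{lemma}\label{lem smooth}
Let $X$ be normal, let $Z\subset X$ be a smooth subvariety of codimension $c\ge2$, and let $\pi:\tX\to X$ be a projective resolution which is an isomorphism over $X\setminus Z$. Suppose that $E=\pi^{-1}(Z)$ is a divisor, that $\varphi:=\pi|_E:E\to Z$ is smooth, that $\varphi_*\omega_{E/Z}\neq0$, and that $R^i\varphi_*\sO_E(-lE)=0$ for all $i,l>0$.

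Then $X$ is Du Bois, and $Z$ is both its singular locus and its only pole center. Moreover, $\ker\theta_Z^a$ is generically the kernel of the map
\[
\Omega^a_Z\otimes\varphi_*\omega_{E/Z}\to\Omega_Z^{a+1}\otimes R^1\varphi_*\Omega_{E/Z}^{c-2}
\]
induced by the Higgs field of $R^{c-1}\varphi_*\QQ$.
\end{lemma}

\begin{proof}
By Grauert--Riemenschneider vanishing, $\pi_*\omega_{\tX}(E)/\pi_*\omega_{\tX}\cong\varphi_*\omega_E$, which is a nonzero vector bundle on $Z$. So $Z=\Sigma$, and $Z$ is the only pole center. The theorem on formal functions gives $R^i\pi_*\sO_{\tX}(-E)=0$ for $i>0$, and $X$ is Du Bois by Theorem \ref{thm facts}\ref{fact triangle}.

Let $\tilde\jmath:U\hookrightarrow\tX$ be the inclusion. Pushing forward
\[
0\to\QQ^H_{\tX}[n]\to\tilde\jmath_*\QQ_U^H[n]\to\QQ^H_E(-1)[n-1]\to0
\]
gives an exact sequence $\sH^0\pi_*\QQ^H_{\tX}[n]\to N\to R^{c-1}\varphi_*\QQ(-1)[\dim Z]$. The first map has image $\IC_X$, by the decomposition theorem and because $N$ has no subobject supported in $Z$. Hence $\mathcal V_Z$, which is the variation attached to $Q$, is a subvariation of $R^{c-1}\varphi_*\QQ(-1)$. Since $F_{-n}\mathcal Q=\sR^n\cong\varphi_*\omega_E$, comparing ranks gives $F^c\mathcal V_Z=\varphi_*\omega_{E/Z}$. The description of the kernel follows by strictness.
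\end{proof}

\begin{example}\label{ex CY}
Let $r\ge3$, and let $g_1,\dots,g_a$ be distinct monomials of degree $r$ in $x_1,\dots,x_r$ with all exponents at most $r-2$. Put $G_t=\sum x_i^r+\sum t_ig_i$, and let $J_t$ be its Jacobian ring. Let $Z\subset\CC^a$ be a Zariski neighborhood of $0$ over which $G_t$ defines a smooth projective hypersurface and the $g_i$ are linearly independent in $J_t$. Lemma \ref{lem smooth} applies to the blow-up of
\[
X=\{G_t=0\}\subset\CC^r\times Z
\]
along $\{0\}\times Z$, with $c=r-1$ and $\varphi_*\omega_{E/Z}$ a line bundle. By Griffiths' description of the cohomology of hypersurfaces \cite[Chapter 6]{Voisin}, the Higgs field in the direction $\partial/\partial t_i$ sends a generator to the class of $g_i$ in $J_t$, up to a nonzero factor. So $\var(Z)=a$ by Example \ref{ex rank one}, and $\varepsilon(X)=r-1+a=\dim X$. For $r=5$ we can take $a=101$. This is the hypersurface mentioned in the introduction.
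\end{example}

\subsection{Hypersurfaces with Prescribed Variation and Moduli}
Adding terms of higher degree creates moduli that the Hodge structure does not see.

\begin{proposition}\label{prop hypersurface}
Let $0\le a\le b$. For $r\gg0$ there is an affine log canonical hypersurface $X_1$ of dimension $r-1+b$, with smooth singular locus $Z_1\subset\CC^b$ open, such that:
\begin{enumerate}
\item the blow-up $\tX_1$ of $Z_1$ satisfies the hypotheses of Lemma \ref{lem smooth}, and its exceptional divisor $E_1\to Z_1$ is a family of hypersurfaces of degree $r$ in $\mathbb P^{r-1}$;
\item the kernel of the Higgs field \eqref{eq higgs} consists of the multiples of $dt_1\wedge\dots\wedge dt_a$, where $t_1,\dots,t_b$ are the coordinates on $Z_1$;
\item every vector field on $X_1$ vanishes at each point of $Z_1$.
\end{enumerate}
In particular, $\var(Z_1)=a$, $\md(Z_1)=b$ and $\varepsilon(X_1)=\dim X_1$.
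\end{proposition}

\begin{proof}
For large $r$ we can choose distinct monomials $g_0,\dots,g_b$ in $x_1,\dots,x_r$, with all exponents at most $r-2$, as follows. The monomials $g_1,\dots,g_a$ have degree $r$ and are divisible by $x_1^2$. The monomials $g_0,g_{a+1},\dots,g_b$ have degree $r+1$ and do not involve $x_1$. Put
\[
f=\sum_{i=1}^rx_i^r+g_0+\sum_{i=1}^bt_ig_i=G_t+h_t,
\]
where $G_t$ and $h_t$ are homogeneous in $x$ of degrees $r$ and $r+1$. Let $Z_1\subset\CC^b$ be an affine neighborhood of $0$ over which $G_t$ satisfies the two conditions of Example \ref{ex CY}.

The blow-up of $\{f=0\}\subset\CC^r\times Z_1$ along $\{0\}\times Z_1$ has exceptional divisor $E_1=\{G_t=0\}\subset\mathbb P^{r-1}\times Z_1$. This divisor is smooth, so the blow-up is smooth along it. Let $X_1$ be a connected affine neighborhood of $\{0\}\times Z_1$ in $\{f=0\}$ with no other singular points. It is normal, and by adjunction a generator of $\omega_{X_1}$ has a simple pole along $E_1$. So $X_1$ is log canonical, and (i) holds by Kodaira vanishing. Since $G_t$ depends only on $t_1,\dots,t_a$, statement (ii) follows as in Examples \ref{ex rank one} and \ref{ex CY}.

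For (iii), lift a vector field to $\xi=\sum A_i\,\partial/\partial x_i+\sum B_i\,\partial/\partial t_i$ with $\xi(f)=Df$. Fix $t\in Z_1$ and regard all functions as power series in $x$. Euler's identity gives $rf=\sum x_i\,\partial f/\partial x_i-h_t$. With $A_i'=A_i-Dx_i/r$ we obtain
\begin{equation}\label{eq euler}
\sum_{i=1}^rA_i'\frac{\partial f}{\partial x_i}+\sum_{i=1}^bB_ig_i+\frac Dr\,h_t=0.
\end{equation}
The terms of degree $r-1$ give $A_i(0)=A_i'(0)=0$, because the partial derivatives of $G_t$ are linearly independent. The terms of degree $r$ then show that $\sum_{i\le a}B_i(0)g_i=0$ in $J_t$. Hence $B_i(0)=0$ for $i\le a$.

Now set $x_1=0$ in \eqref{eq euler}. This kills $g_1,\dots,g_a$ and $\partial f/\partial x_1$, and leaves
\[
\sum_{i\ge2}A_i'\Big(rx_i^{r-1}+\frac{\partial h_t}{\partial x_i}\Big)+\sum_{i>a}B_ig_i+\frac Dr\,h_t=0
\]
in $\CC[[x_2,\dots,x_r]]$. The $x_i^{r-1}$ have no linear syzygy, so the terms of degree $r$ show that the restricted $A_i'$ have no linear part. The terms of degree $r+1$ then give
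\[
\sum_{i>a}B_i(0)g_i+\frac{D(0)}r\Big(g_0+\sum_{i>a}t_ig_i\Big)\in(x_2^{r-1},\dots,x_r^{r-1}).
\]
The coefficient of $g_0$ forces $D(0)=0$, and then $B_i(0)=0$ for $i>a$. This proves (iii). The values of $\var(Z_1)$ and $\md(Z_1)$ follow from (ii) and (iii), and that of $\varepsilon(X_1)$ from Theorem \ref{thm lc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm optimal}}
Take $X_1$ as in Proposition \ref{prop hypersurface}. Let $n_1=r-1+b$ be its dimension, $U_1$ its regular locus and $\sigma_1$ a generator of $\omega_{X_1}$. We add $\ell:=m-b$ further moduli which do not contribute to the threshold.

\medskip\noindent\emph{Step 1: a family of curves.}
Fix an elliptic curve $C_0$ and an integer $g\ge2$ with $2g-3\ge\ell$. Double covers of $C_0$ of genus $g$ have $2g-2$ branch points, and a curve of genus $g$ has only finitely many maps of degree two to $C_0$ up to translation. So these covers have $2g-3$ moduli. We can therefore choose a smooth family $\mathcal C\to Z_2$ of them, over a smooth affine variety of dimension $\ell$, whose Kodaira--Spencer map is everywhere injective.

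Let $q:\mathcal C\to C_0$ be the natural map, and let $\lambda$ be the pullback under $q$ of a nonzero holomorphic $1$-form. Let $H$ be the pullback of a general reduced divisor on $C_0$ of degree at least $g$. After shrinking $Z_2$, the divisor $H$ is \'etale over $Z_2$, of degree at least $2g$. Put $\mathcal C^\circ=\mathcal C\setminus H$.

\medskip\noindent\emph{Step 2: the variety $X$.}
The variety $P=\tX_1\times\mathcal C$ is projective over the affine variety $X_1\times Z_2$, and the line bundle $\mathscr A=\sO(-E_1)\boxtimes\sO(H)$ on $P$ is ample and globally generated. Let $T$ be the total space of $\mathscr A^{-1}$, with tautological section $\tau$. Let $y$ and $w$ be the canonical sections of $\sO(E_1)$ and $\sO(H)$, and set
\[
\tX:=\{\tau w=y\}\subset T,\qquad E:=\tX\cap\{\tau=0\}\cong E_1\times\mathcal C.
\]
Since $y$ is a local coordinate along its zero set, $\tX$ is smooth. It contains $\tX_1\times\mathcal C^\circ$ as the dense open subset $\{w\neq0\}$, and $\sO_{\tX}(-E)$ is the pullback of $\mathscr A$.

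The map $T\to\Spec\bigoplus_{l\ge0}H^0(P,\mathscr A^l)$ to the affine cone is projective. It contracts the zero section onto $X_1\times Z_2$ and is an isomorphism between the complements. Let $X$ be the normalization of the image of $\tX$. Then $X$ is affine, and $\pi:\tX\to X$ is a resolution which is an isomorphism away from $\pi(E)$. The map $\pi(E)\to Z:=Z_1\times Z_2$ is finite. It is bijective because $\varphi:E\to Z$ has connected fibers, and so it is an isomorphism.

A fiber of $\varphi$ is the product of a Calabi--Yau hypersurface $Y\subset\mathbb P^{r-1}$ and a curve $C$ of genus $g$. On it, $\sO(-E)$ restricts to $\sO_Y(1)\boxtimes\sO_C(H)$, whose positive powers have no higher cohomology. By Lemma \ref{lem smooth}, $X$ is Du Bois, and $Z$ is its singular locus and only pole center. We have
\[
\dim Z=m,\qquad n=\dim X=n_1+\ell+1,\qquad\codim Z=r.
\]

\medskip\noindent\emph{Step 3: $\var(Z)=a$.}
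On $H^0(\omega_Y)\otimes H^0(\omega_C)$, the Higgs field is the sum of the Higgs fields of the two factors. These take values in the distinct K\"unneth summands $H^1(\Omega_Y^{r-3})\otimes H^0(\omega_C)$ and $H^0(\omega_Y)\otimes H^1(\sO_C)$. So an element of the kernel is killed by both. By Proposition \ref{prop hypersurface}(ii) it is divisible by $dt_1\wedge\dots\wedge dt_a$, whence $\var(Z)\ge a$. Conversely, let $v$ be a local generator of the bundle with fibers $H^0(\omega_Y)$. The class of $\lambda$ is flat, so $dt_1\wedge\dots\wedge dt_a\otimes v\otimes\lambda$ lies in the kernel.

\medskip\noindent\emph{Step 4: $\varepsilon(X)=n_1+1=\codim Z+b$.}
Consider the rational form $\sigma_1\wedge\lambda$ on $\tX$. On $\tX_1\times\mathcal C^\circ$ its polar divisor is $E_1\times\mathcal C^\circ$. Near a point with $w=0$, write $\sigma_1=\frac{dy}y\wedge\sigma'$ with $\sigma'$ regular, and choose the local equation $w$ to be pulled back from $C_0$. Then $dw\wedge\lambda=0$, and $y=\tau w$ gives
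\[
\sigma_1\wedge\lambda=\frac{d\tau}\tau\wedge\sigma'\wedge\lambda.
\]
So $\sigma_1\wedge\lambda$ is regular on $\tX\setminus E$ and has a pole along $E$. Hence $\varepsilon(X)\le n_1+1$.

Now let $\alpha$ be a global reflexive $n_1$-form on $X$. It has at most a logarithmic pole along $E$, since $X$ is Du Bois. Its restriction to $U_1\times\mathcal C^\circ$ lies in
\[
\bigoplus_{i\le n_1}H^0(U_1,\Omega^i_{U_1})\otimes H^0(\mathcal C^\circ,\Omega_{\mathcal C^\circ}^{n_1-i}).
\]
As $\varepsilon(X_1)=n_1$, the components with $i<n_1$ are regular on $\tX_1\times\mathcal C^\circ$. On $E_1\times\mathcal C^\circ$, the Poincar\'e residue of $\alpha$ is therefore a function times a top-degree form pulled back from $E_1$.

Let $\beta$ be a K\"ahler form on $X$ of degree $n-n_1=\ell+1$. Its restriction to $E$ is pulled back from $Z_1\times Z_2$. Since $\dim Z_2=\ell$, each term of this restriction is divisible by a $1$-form from $Z_1$. So the Poincar\'e residue of $\alpha\wedge\beta$ vanishes, and $\alpha\wedge\beta$ is regular on $\tX$. By Theorem \ref{thm L2}, $\alpha$ extends. Thus holomorphic extension holds in degree $n_1$, and in all lower degrees by \cite[Theorem 1.4]{KS}.

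\medskip\noindent\emph{Step 5: $\md(Z)=m$.}
We show that every vector field $\xi$ on $X$ vanishes along $Z$. The line bundle $\sO_{\tX}(-E)$ is globally generated and $\pi$-ample, and its direct image is $\mathscr I_Z$. So $\pi$ is the normalized blow-up of $Z$. The flow of $\xi$ preserves the singular locus $Z$, and hence lifts to a flow on $\tX$ preserving $E$. Thus $\xi$ is tangent to $Z$, and $\xi|_Z$ lifts to a vector field on $E=E_1\times\mathcal C$.

Restrict this lift to $\{e\}\times\mathcal C$ for $e\in E_1$, and project it to the tangent bundle of $\mathcal C$. The result lifts the $Z_2$-component of $\xi|_Z$ along the corresponding copy of $Z_2$. That component is zero, because the Kodaira--Spencer map of $\mathcal C\to Z_2$ is injective.

For $u\in\mathcal C^\circ$, restrict $\xi$ to $U_1\times\{u\}$ and project it to the tangent bundle of $U_1$. This gives a vector field $\xi_u$ on $X_1$, and $\xi(t_i)$ restricts to $\xi_u(t_i)$ on $\tX_1\times\{u\}$. By Proposition \ref{prop hypersurface}(iii), $\xi_u(t_i)$ vanishes on $E_1$. Hence $\xi(t_i)$ vanishes on $E$, and the $Z_1$-component of $\xi|_Z$ is zero as well. By Lemma \ref{lem product}, $s(z)=0$ for all $z\in Z$, so $\md(Z)=\dim Z=m$. \qed

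\end{document}
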